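\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hydrostatic Euler--Boussinesq equations: a short proof]{A short proof of ill-posedness and of the failure of the hydrostatic limit for the Euler--Boussinesq equations}
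\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 35Q35, 35R25}
\keywords{Stratified shear flows, hydrostatic limit, ill-posedness, Nagumo norms}

\begin{abstract}
Bianchini, Coti Zelati and Ertzbischoff showed that, near a suitable stably stratified shear flow, the hydrostatic limit of the two-dimensional Euler--Boussinesq equations fails and the limit system is ill-posed in Sobolev spaces. We give a short, self-contained proof of both theorems from a single construction. Exact solutions are written as power series in the amplitude of a growing mode. Each coefficient solves a linear ordinary differential equation in a Banach space, and convergence reduces to the recursion for the Catalan numbers. No Cauchy theory, energy estimate or abstract instability theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal stratified fluid in a channel of aspect ratio $\eps>0$ is governed, in the Boussinesq approximation and after rescaling, by
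\begin{equation}\label{EB}\tag{EB$_\eps$}
D_t\varrho=0,\qquad D_tu+\partial_xP=0,\qquad \eps^2D_tv+\partial_zP+\varrho=0,\qquad \partial_xu+\partial_zv=0.
\end{equation}
Here $D_t=\partial_t+u\partial_x+v\partial_z$, and the unknowns are the density $\varrho$, the velocity $(u,v)$ and the pressure $P$. The domain is $\mathcal D=\T\times(-1,1)$ with $\T=\R/2\pi\Z$, and $v=0$ on the walls $z=\pm1$. The choice $\eps=0$ gives the \emph{hydrostatic} Euler--Boussinesq equations. In terms of the vorticity $\omega=\partial_zu-\eps^2\partial_xv$, flows with zero horizontal flux are described, for every $\eps\ge0$, by
\begin{equation}\label{V}\tag{V$_\eps$}
\begin{gathered}
D_t\varrho=0,\qquad D_t\omega=\partial_x\varrho,\\
(u,v)=(\partial_z\varphi,-\partial_x\varphi),\qquad (\partial_z^2+\eps^2\partial_x^2)\varphi=\omega,\qquad \varphi_{|z=\pm1}=0.
\end{gathered}
\end{equation}

One would like to know whether solutions of \eqref{EB} approach hydrostatic ones as $\eps\to0$, and whether the hydrostatic system is well-posed in finite regularity. Bianchini, Coti Zelati and Ertzbischoff \cite{BCZE} proved that both properties can fail near a steady state $(\varrho,u,v)=(\rho_s(z),U_s(z),0)$, even if $\rho_s'<0$. The purpose of this paper is to give a simpler proof of their two main theorems.

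\subsection{Main results}
By the criterion of Miles and Howard \cite{Miles,Howard}, a steady state as above has no growing mode if
\begin{equation}\label{MH}
-\rho_s'(z)\ge\tfrac14|U_s'(z)|^2\qquad\text{for all }z\in[-1,1].
\end{equation}
We work with the family of profiles considered in \cite{BCZE}:
\begin{equation}\label{profile}
U_s(z)=\tanh(\beta z),\qquad \rho_s(z)=\rho_0-J\int_0^z|U_s'(y)|^2\dd y .
\end{equation}
The constant $\rho_0$ plays no role and can be chosen so that $\rho_s>0$. If $0<J<1/4$, the profile is analytic, satisfies $\rho_s'<0$, and violates \eqref{MH}. Both theorems below hold for the values $\beta>0$ and $J\in(0,1/4)$ fixed in Section~\ref{sec:modes}.

The first theorem rules out the hydrostatic limit.

\begin{Thm}\label{thm:limit}
There are $m,\eps_0>0$ with the following property. For all $p,k\in\N$ and $\eps\in(0,\eps_0]$, the system \eqref{EB} has a smooth solution $(\varrho_\eps,u_\eps,v_\eps)$ on a time interval $[0,T_\eps]$, with $T_\eps=O(\eps|\log\eps|)$, such that
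\[
\|(\varrho_\eps,u_\eps,v_\eps)(0)-(\rho_s,U_s,0)\|_{H^p(\mathcal D)}\le\eps^k
\]
and
\[
\|\varrho_\eps(T_\eps)-\rho_s\|_{L^2(\mathcal D)}\ge m,\qquad \|u_\eps(T_\eps)-U_s\|_{L^2(\mathcal D)}\ge m.
\]
\end{Thm}

\begin{Rem}
This contains \cite[Theorem 1.1]{BCZE}. The density and the horizontal velocity each move by an amount of order one, and $m$ does not depend on $p$ or $k$. Every small $\eps$ is covered, while the proof in \cite{BCZE} is written along a sequence. (For $\eps>\eps_0$, the statement in \cite{BCZE} allows $m$ to depend on $k$ and is satisfied by adding a small constant to $\rho_s$.)
\end{Rem}

The second theorem concerns the hydrostatic system $(\mathrm V_0)$.

\begin{Thm}\label{thm:ill}
Let $p,k\in\N$, $\alpha\in(0,1]$ and $(x_0,z_0)\in\mathcal D$, and set $O_\delta=\big(B(x_0,\delta^k)\times B(z_0,\delta^k)\big)\cap\mathcal D$. There is $\delta_0\in(0,1)$ such that, for $0<\delta\le\delta_0$, the system $(\mathrm V_0)$ has a smooth solution $(\varrho_\delta,\omega_\delta)$ on $[0,T_\delta]$, with $T_\delta=O(\delta|\log\delta|)$, for which $F_\delta=(\varrho_\delta-\rho_s,\omega_\delta-U_s')$ satisfies
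\[
0<\|F_\delta(0)\|_{H^p(\mathcal D)}\le\delta,\qquad
\lim_{\delta\to0}\frac{\|F_\delta\|_{L^2([0,T_\delta];H^1(O_\delta))}}{\|F_\delta(0)\|_{H^p(\mathcal D)}^\alpha}=+\infty .
\]
Moreover, $\|F_\delta(T_\delta)\|_{H^{1+p'}(O_\delta)}>1$ for every $p'\ge0$.
\end{Thm}

\begin{Rem}
This contains \cite[Theorem 1.2]{BCZE}. The proof shows in addition that $\|F_\delta(T_\delta)\|_{H^1(O_\delta)}\to\infty$ as $\delta\to0$.
\end{Rem}

\begin{Rem}
Our construction uses the analyticity of the profile in both theorems. It does not address the extension to merely smooth unstable profiles that is mentioned in a remark of \cite{BCZE}.
\end{Rem}

\subsection{Main difficulties and context}
When $\eps=0$, the stream function is no smoother in $x$ than the vorticity. The equations therefore lose a derivative, and growth rates are proportional to the horizontal frequency. When $\eps>0$, the same growth is present up to frequencies of order $1/\eps$. In both cases the difficulty is to follow a linear instability with an exact solution, over a time long enough to amplify the data by an arbitrary power of the frequency.

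\step{Homogeneous flows}
For constant density, the hydrostatic equations are well-posed for analytic data \cite{KTVZ} and under a convexity condition \cite{Brenier,MW}. Near unstable shear flows, Grenier \cite{Gr99} disproved the hydrostatic limit, Renardy \cite{Renardy} proved linear ill-posedness, and Han-Kwan and Nguyen \cite{HKN} proved nonlinear ill-posedness. See \cite{ILT} for the effect of rotation.

\step{Stratified flows}
The only earlier proof of the two theorems known to us is that of \cite{BCZE}, which has three parts. Growing modes come from a winding number computation, a Neumann series and Rouch\'e's theorem. The failure of the limit uses the spectral theory of Vidav and Shizuta, Grenier's approximate solutions \cite{Gr00}, Sobolev energy estimates and the local Cauchy theory. Ill-posedness uses resolvent estimates, an extended system with six unknowns, and the abstract theorem of \cite{HKN}. More recently, Lin, Wang and Zeng \cite{LWZ} constructed unstable manifolds for the non-hydrostatic stratified Euler equations in Lagrangian coordinates, assuming an exponential dichotomy.

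\step{Convergent expansions}
The idea of summing Grenier's expansion to all orders is not ours. Grenier and Nguyen do this with their generator functions \cite{GN1}, \cite[Section 4.5]{GN2}; see also Bian \cite{Bian}. Power series were used earlier by M\'etivier \cite{Metivier} to prove ill-posedness of non-hyperbolic systems. Our norms are those of Nagumo's proof of the Cauchy--Kovalevskaya theorem \cite{Nagumo,Walter}. From \cite{HKN} we borrow the idea of first estimating the linear flow in a low norm, and then passing to an analytic norm of small radius. The scaling argument in Section~\ref{sec:limit} follows \cite{Gr99,HKH,BCZE}, and the choice of scales in Section~\ref{sec:ill} is modeled on \cite{Metivier,HKN}. Profiles with constant Richardson number $J$ come from Friedlander \cite{Friedlander}. Our contribution is to arrange these ideas so that one elementary estimate covers the hydrostatic and the non-hydrostatic problems together.

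\subsection{Strategy of the proof and organization of the paper}
We look for the perturbation in the form $f=\sum_{j\ge1}a^jf_j$, where $f_1$ is a growing mode of frequency one. The term $f_j$ is then a trigonometric polynomial of degree at most $j$ in $x$. This has two consequences.
\begin{itemize}
\item Only bounded operators appear, so the linear bounds follow from Cauchy's formula and compactness. This is the content of Section~\ref{sec:linear}.
\item In a suitable norm, a derivative of $f_j$ in $x$ or $z$ costs a factor $j$, while integration in time gains a factor $1/j$. Hence $j$ times the norm of $f_j$ obeys the Catalan recursion. This is proved in Section~\ref{sec:series}.
\end{itemize}
Theorems \ref{thm:limit} and \ref{thm:ill} follow by rescaling, in Sections \ref{sec:limit} and \ref{sec:ill}. Appendix~\ref{app} treats the profile with $J=0$. The only external results used are textbook facts about bounded operators, recalled in the proof of Lemma~\ref{lem:spec}.

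\section{The linear instability}\label{sec:linear}

\subsection{Reduction to bounded operators}
We begin with two observations.

First, a smooth solution of \eqref{V} gives a smooth solution of \eqref{EB}. Indeed, the field $(D_tu,\eps^2D_tv+\varrho)$ is curl-free by the vorticity equation. The circulation $\int_\T D_tu\dd x$ is thus independent of $z$. Its integral in $z$ equals $\frac{\mathrm d}{\mathrm dt}\int_{\mathcal D}u$, which is zero because $\varphi$ vanishes on the walls. So the field equals $-\nabla P$ with $P$ periodic in $x$.

Second, for every integer $N\ge1$,
\begin{equation}\label{scaling}
(\varrho,\omega,\varphi)\text{ solves }(\mathrm V_{\eps N})\quad\Longrightarrow\quad(\varrho,\omega,\varphi)(Nt,Nx,z)\text{ solves }(\mathrm V_\eps).
\end{equation}

We therefore study $(\mathrm V_\kappa)$ with $\kappa\ge0$. Since $U_s$ is odd, it has a primitive vanishing at $\pm1$, and $(\rho_s,U_s')$ is a steady solution. The perturbation $f=(f^\varrho,f^\omega)=(\varrho-\rho_s,\omega-U_s')$ satisfies
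\begin{equation}\label{pert}
\partial_tf+Lf=B(f,f),
\end{equation}
where $(\partial_z^2+\kappa^2\partial_x^2)\varphi[f]=f^\omega$ with $\varphi[f]_{|z=\pm1}=0$, and
\begin{gather*}
Lf=\partial_x\big(Mf-b\,\varphi[f]\big),\qquad M=\begin{pmatrix}U_s&0\\-1&U_s\end{pmatrix},\qquad b=\begin{pmatrix}\rho_s'\\U_s''\end{pmatrix},\\
B(f,h)=\partial_x\varphi[f]\,\partial_zh-\partial_z\varphi[f]\,\partial_xh .
\end{gather*}

Let $I=[-1,1]$, let $|\cdot|_I$ be the supremum norm on $I$, and let $E=C(I;\C^2)$. For $\xi\ge0$, denote by $G_\xi w$ the solution of $\phi''-\xi^2\phi=w$, $\phi(\pm1)=0$, and put $G_\infty=0$. On the $n$-th Fourier mode in $x$, the operator $L$ acts as $inA_{\kappa|n|}$, where
\[
A_\xi:E\to E,\qquad A_\xi g=Mg-b\,G_\xi g^\omega .
\]

\begin{Lem}\label{lem:green}
For $0\le\xi<\infty$, the function $\phi=G_\xi w$ satisfies
\begin{equation}\label{green}
|\phi|_I\le4|w|_I,\qquad|\phi'|_I\le4|w|_I,\qquad\xi|\phi|_I\le2|w|_I .
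\end{equation}
The operators $G_\xi$ are compact on $C(I)$ and norm-continuous in $\xi\in[0,\infty]$.
\end{Lem}

\begin{proof}
At a positive maximum of $|\phi|$ we have $\Re(\bar\phi\phi'')\le0$. Hence $\xi^2|\phi|_I\le|w|_I$, and so $|\phi''|_I\le2|w|_I$. As $\phi'$ has mean zero and $\phi(\pm1)=0$, the first two bounds follow. The third is the geometric mean of the bounds on $|\phi|_I$ and $\xi^2|\phi|_I$. Compactness follows from the Arzel\`a--Ascoli theorem. Continuity follows from $G_\xi-G_\zeta=(\xi^2-\zeta^2)G_\xi G_\zeta$ and $\|G_\xi\|\le\xi^{-2}$.
\end{proof}

Thus each $A_\xi$ belongs to the class $\mathcal A$ of operators $M+K$ on $E$, with $K$ compact and commuting with complex conjugation. For $A\in\mathcal A$, let $s(A)$ be the largest imaginary part of a point of its spectrum. The spectrum is symmetric about the real axis, so $s(A)\ge0$.

\begin{Lem}\label{lem:spec}
\begin{enumerate}
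\item[(i)] The non-real spectrum of any $A\in\mathcal A$ consists of isolated eigenvalues.
\item[(ii)] The function $s$ is continuous on $\mathcal A$ for the operator norm.
\item[(iii)] If $\mathcal K\subset\mathcal A$ is compact and $s<\mu$ on $\mathcal K$, there is $C$ such that $\|\e^{i\tau A}\|\le C\e^{\mu|\tau|}$ for all $A\in\mathcal K$ and $\tau\in\R$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) On the connected set $\C\setminus U_s(I)$ we have $A-c=(M-c)(1+K(c))$, where $K(c)=(M-c)^{-1}K$ is compact and holomorphic in $c$. For such a family, $1+K(c)$ is either nowhere invertible or invertible outside a discrete set, at whose points it has a kernel (the analytic Fredholm theorem, \cite[Section VII.1]{Kato}). The second case holds, since $A$ is bounded.

(ii) The spectrum of a bounded operator is upper semicontinuous, and any neighborhood of an isolated spectral point meets the spectrum of all sufficiently close operators \cite[Section IV.3]{Kato}. The first fact gives the upper semicontinuity of $s$. The second, together with (i) and $s\ge0$, gives the lower semicontinuity.

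(iii) For large $R$, the boundary $\Gamma$ of $[-R,R]+i[-\mu,\mu]$ encloses the spectra of all $A\in\mathcal K$. The resolvent is continuous, hence bounded, on the compact set $\Gamma\times\mathcal K$. Now use $\e^{i\tau A}=\frac1{2\pi i}\oint_\Gamma\e^{i\tau c}(c-A)^{-1}\dd c$.
\end{proof}

\subsection{Growth rates and growing modes}\label{sec:modes}
Set $\sigma(\xi)=s(A_\xi)$. By Lemma~\ref{lem:tanh}, we can fix $\beta$ such that $\sigma(0)>0$ when $J=0$. The operator $A_0\in\mathcal A$ depends continuously on $J$. By Lemma~\ref{lem:spec}(ii), we can therefore fix $J\in(0,1/4)$ such that $\sigma(0)>0$ still holds. From now on the profile is fixed, and
\[
\sigma\text{ is continuous on }[0,\infty],\qquad\sigma(0)>0,\qquad\sigma(\infty)=s(M)=0 .
\]
The next definition collects what the nonlinear argument needs.

\begin{Def}
Let $\Lambda\ge1$. A pair $(\kappa,\gamma)$ is \emph{$\Lambda$-admissible} if $0\le\kappa\le\Lambda$, if $2/\Lambda\le\sigma(\kappa)\le\gamma$, and if
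\begin{equation}\label{adm}
\big\|\e^{-intA_{\kappa|n|}}\big\|\le\Lambda\,\e^{(\gamma-1/\Lambda)jt}\qquad\text{for all }t\ge0,\ j\ge2,\ |n|\le j.
\end{equation}
\end{Def}

\begin{Lem}\label{lem:adm}
\begin{enumerate}
\item[(i)] For every $\gamma>\sigma(0)$, the pair $(0,\gamma)$ is $\Lambda$-admissible for some $\Lambda$.
\item[(ii)] There are $\Lambda$ and a compact interval $\mathcal J\subset(0,\infty)$ of positive length such that $(\kappa,\sigma(\kappa))$ is $\Lambda$-admissible for all $\kappa\in\mathcal J$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), apply Lemma~\ref{lem:spec}(iii) to $\{A_0\}$ with $\sigma(0)<\mu<\gamma$, and take $\Lambda$ large.

For (ii), let $\kappa_*\in(0,\infty)$ be the largest point at which $\sigma$ takes the value $\sigma_*=\sigma(0)/2$. Then $\sigma<\sigma_*$ on $(\kappa_*,\infty]$. Choose $\mu\in(\sigma_*/2,\sigma_*)$ such that $\sigma<\mu$ on the compact set $[3\kappa_*/2,\infty]$. Next choose a compact interval $\mathcal J\subset[3\kappa_*/4,\infty)$ around $\kappa_*$ on which $\mu<\sigma<2\mu$. Uniformly in $\kappa\in\mathcal J$, Lemma~\ref{lem:spec}(iii) bounds the left side of \eqref{adm} by $C\e^{\mu|n|t}$ if $|n|\ge2$, and by $C\e^{2\mu t}$ if $|n|\le1$. Both are at most $C\e^{\mu jt}$. Since $\min_{\mathcal J}\sigma>\mu$, any large $\Lambda$ will do.
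\end{proof}

Let $(\kappa,\gamma)$ be $\Lambda$-admissible. Below, $C$ denotes positive constants depending only on $\Lambda$ and on the profile. Choose an eigenvalue $c$ of $A_\kappa$ with $\Im c=\sigma(\kappa)$ and an eigenvector $g$ with $|g|_I=1$, and let $\psi=G_\kappa g^\omega$. Then
\begin{equation}\label{f1}
f_1=\Re\big(\e^{i(x-ct)}g(z)\big),\qquad\varphi[f_1]=\Re\big(\e^{i(x-ct)}\psi(z)\big)
\end{equation}
solves $\partial_tf_1+Lf_1=0$. The eigenvalue equation reads $g=\psi\,(M-c)^{-1}b$, that is,
\begin{equation}\label{TG}
g^\varrho=\frac{\rho_s'\,\psi}{U_s-c},\qquad g^\omega=\psi''-\kappa^2\psi=\Big(\frac{U_s''}{U_s-c}+\frac{\rho_s'}{(U_s-c)^2}\Big)\psi .
\end{equation}
The second identity is the Taylor--Goldstein equation. Since $\Im c\ge2/\Lambda$, we get $1=|g|_I\le C|\psi|_I$. Since $|c|\le\|A_\kappa\|\le C$ and $\rho_s'<0$ on $I$, we also get $|g^\varrho|\ge|\psi|/C$ pointwise. Finally, $|\psi'|_I\le4$ by \eqref{green}, and $\psi(-1)=0$. These facts imply
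\begin{equation}\label{lower}
\|g^\varrho\|_{L^2(I)}\ge1/C,\qquad\|\psi'\|_{L^2(I)}\ge1/C .
\end{equation}

\section{Exact solutions near a growing mode}\label{sec:series}

The following proposition is the whole nonlinear argument. All $C^p$ norms are taken on $\T\times I$.

\begin{Prop}\label{prop:main}
Let $(\kappa,\gamma)$ be $\Lambda$-admissible and let $f_1$ be given by \eqref{f1}. There are $\theta,C>0$, depending only on $\Lambda$ and on the profile, such that the following holds. For every $a\in(0,\theta)$, equation \eqref{pert} has a smooth real solution $f$ on the time interval $\{t\ge0:a\e^{\gamma t}\le\theta\}$, with $f(0)=af_1(0)$ and
\begin{equation}\label{approx}
\|(f-af_1)(t)\|_{C^1}+\|\varphi[f-af_1](t)\|_{C^1}\le C\,(a\e^{\gamma t})^2 .
\end{equation}
Moreover, $\|f(0)\|_{C^p}+\|\varphi[f(0)]\|_{C^p}\le C_p\,a$ for all $p$, where $C_p$ depends only on $p$, $\Lambda$ and the profile.
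\end{Prop}

\step{Step 1 - Norms}
For $r\in(0,1/\Lambda]$, to be fixed in Step 2, let
\[
\Omega=\{z\in\C:\operatorname{dist}(z,I)<r\},\qquad d(z)=1-\operatorname{dist}(z,I)/r .
\]
We take $r$ so small that $M$ and $b$ are holomorphic on the convex set $\Omega$ and bounded there independently of $r$, and that $|\Im U_s|\le1/(2\Lambda)$ on $\Omega$. Since $M$ is triangular and $\gamma\ge2/\Lambda$, we have for $z\in\Omega$, $t\ge0$ and $|n|\le j$
\begin{equation}\label{matrix}
\big|\e^{-intM(z)}\big|\le(1+jt)\,\e^{jt/(2\Lambda)}\le2\Lambda\,\e^{jt/\Lambda}\le2\Lambda\,\e^{(\gamma-1/\Lambda)jt}.
\end{equation}
For $j\ge1$, let $X_j$ be the Banach space of scalar or $\C^2$-valued functions $h=\sum_{|n|\le j}\hat h_n(z)\e^{inx}$, with $\hat h_n$ holomorphic on $\Omega$, such that
\[
\|h\|_j:=\sum_{|n|\le j}\ \sup_\Omega\ d^{2j-1}|\hat h_n|<\infty .
\]
We also write $|h|_I=\sum_n|\hat h_n|_I$. Clearly $|h|_I\le\|h\|_j$ and $\|\partial_xh\|_j\le j\|h\|_j$.

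\begin{Lem}\label{lem:norms}
For $h\in X_j$ and $\tilde h\in X_\ell$ we have
\begin{gather}
\|\partial_z\varphi[h]\|_j\le7\|h\|_j,\qquad\|\varphi[h]\|_j\le4|h|_I+7r\|h\|_j,\label{ell}\\
\|B(h,\tilde h)\|_{j+\ell}\le Cr^{-1}j\ell\,\|h\|_j\|\tilde h\|_\ell,\qquad\|h\|_{C^p}\le C_p\,(j/r)^p\|h\|_j .\label{bil}
\end{gather}
\end{Lem}

\begin{proof}
Fix $|n|\le j$, and let $w=\hat h_n^\omega$, $\xi=\kappa|n|$ and $\phi=G_\xi w$. As a solution of $\phi''-\xi^2\phi=w$, the function $\phi$ extends holomorphically to $\Omega$. Given $z\in\Omega$, let $z_*$ be the nearest point of $I$. Variation of constants gives
\[
\phi'(z)=\xi\phi(z_*)\sinh\big(\xi(z-z_*)\big)+\phi'(z_*)\cosh\big(\xi(z-z_*)\big)+\int_{z_*}^z\cosh\big(\xi(z-y)\big)w(y)\dd y .
\]
For $y$ on the segment $[z_*,z]$ we have $d(z)=d(y)-|z-y|/r\le d(y)\e^{-|z-y|/r}$. Since $\xi\le\Lambda j\le(2j-1)/r$, it follows that
\[
d(z)^{2j-1}\e^{\xi|z-y|}\le d(y)^{2j-1}.
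\]
Together with \eqref{green}, this yields
\[
d(z)^{2j-1}|\phi'(z)|\le6|w|_I+r\sup_\Omega d^{2j-1}|w|\le7\sup_\Omega d^{2j-1}|w| .
\]
Integrating $\phi'$ along $[z_*,z]$, where $d\ge d(z)$, we obtain $d(z)^{2j-1}|\phi(z)|\le4|w|_I+7r\sup_\Omega d^{2j-1}|w|$. Summation over $n$ proves \eqref{ell}.

On the disc of center $z$ and radius $rd(z)/(2j)$ we have $d\ge(1-\frac1{2j})d(z)$, hence $d^{2j-1}\ge d(z)^{2j-1}/\e$. Cauchy's inequality then gives Nagumo's estimate
\[
\sup_\Omega d^{2j-1+q}|\partial_z^q\hat h_n|\le\e\,q!\,(2j/r)^q\sup_\Omega d^{2j-1}|\hat h_n|,\qquad q\ge0 .
\]
As $d=1$ on $I$, this proves the $C^p$ bound. To estimate $B$, split the weight as $d^{2(j+\ell)-1}=d^{2j-1}d^{2\ell}$. Apply the last estimate to $\tilde h$ with $q=1$, and use $d\le1$ and the convolution inequality in $\ell^1(\Z)$. The result is
\[
\|B(h,\tilde h)\|_{j+\ell}\le j\|\varphi[h]\|_j\cdot\frac{2\e\ell}{r}\|\tilde h\|_\ell+\|\partial_z\varphi[h]\|_j\cdot\ell\|\tilde h\|_\ell ,
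\]
and we conclude by \eqref{ell}.
\end{proof}

\step{Step 2 - The linear estimate}
By \eqref{ell}, $L$ is bounded on $X_j$. Hence, for $S\in C([0,\infty);X_j)$, the problem
\begin{equation}\label{lin}
\partial_th+Lh=S,\qquad h(0)=0
\end{equation}
has a unique solution $h\in C^1([0,\infty);X_j)$. Set $\tn{h}_j=\sup_{t\ge0}\e^{-\gamma jt}\|h(t)\|_j$.

\begin{Lem}\label{lem:lin}
If $r$ is small enough, depending only on $\Lambda$ and on the profile, then $j\tn{h}_j\le C\tn{S}_j$ for all $j\ge2$.
\end{Lem}

\begin{proof}
We may assume $\tn{S}_j=1$. We use Duhamel's formula twice, each time with the bound
\[
\int_0^t\e^{(\gamma-1/\Lambda)j(t-\tau)}\e^{\gamma j\tau}\dd\tau\le\frac\Lambda j\,\e^{\gamma jt}.
\]
On the real segment $I$, equation \eqref{lin} reads $\partial_t\hat h_n+inA_{\kappa|n|}\hat h_n=\hat S_n$. So \eqref{adm} gives
\[
|h(t)|_I\le\Lambda^2j^{-1}\e^{\gamma jt}.
\]
On $\Omega$, we write \eqref{lin} as $\partial_th+M\partial_xh=S+b\,\partial_x\varphi[h]$. Fix $T>0$ and let $Y=\sup_{t\le T}\e^{-\gamma jt}\|h(t)\|_j$, which is finite. By \eqref{matrix}, \eqref{ell} and the bound on $|h|_I$,
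\[
Y\le\frac{2\Lambda^2}{j}\Big(1+Cj\Big(\frac{4\Lambda^2}{j}+7rY\Big)\Big)\le\frac{C'}j+C'rY ,
\]
where $C'$ is independent of $r$, $j$ and $T$. Fix $r\le1/(2C')$, absorb the last term, and let $T\to\infty$.
\end{proof}

\step{Step 3 - Summation}
We can now prove Proposition~\ref{prop:main}. On $\Omega$ we have $|U_s-c|\ge1/\Lambda$, so \eqref{TG} is a linear differential equation for $\psi$ whose coefficients are holomorphic and bounded by $C$. Since $|\psi|,|\psi'|\le4$ on $I$, Gr\"onwall's lemma shows that $\psi$, and hence $g$, extends holomorphically to $\Omega$ with bound $C$. As $\Im c\le\gamma$, this gives $\tn{f_1}_1\le C$.

For $j\ge2$, define $f_j\in C^1([0,\infty);X_j)$ recursively by
\begin{equation}\label{rec}
\partial_tf_j+Lf_j=\sum_{\ell=1}^{j-1}B(f_\ell,f_{j-\ell}),\qquad f_j(0)=0 .
\end{equation}
By uniqueness, each $f_j$ is real on $\T\times I$. Put $m_j=j\tn{f_j}_j$. Lemma~\ref{lem:lin} and \eqref{bil} give
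\[
m_j\le C_*\sum_{\ell=1}^{j-1}m_\ell\,m_{j-\ell}\qquad(j\ge2),
\]
with $C_*$ depending only on $\Lambda$ and on the profile. The Catalan numbers, defined by $K_1=1$ and $K_j=\sum_{\ell=1}^{j-1}K_\ell K_{j-\ell}$, satisfy $K_j\le4^{j-1}$. By induction, $m_j\le K_jC_*^{j-1}m_1^j\le R^j$, for a constant $R$ with the same dependence. By Lemma~\ref{lem:norms}, for every $p$,
\begin{equation}\label{terms}
a^j\big(\|f_j(t)\|_{C^p}+\|\varphi[f_j(t)]\|_{C^p}\big)\le C_p\,j^p\,(Ra\e^{\gamma t})^j .
\end{equation}
Let $\theta=1/(2R)$. On $\{a\e^{\gamma t}\le\theta\}$, the series $f=\sum_{j\ge1}a^jf_j$ and $\sum_{j\ge1}a^j\varphi[f_j]$ converge absolutely and uniformly, together with all their space derivatives. We may thus multiply the time-integrated form of \eqref{rec} by $a^j$ and sum over $j$. This shows that $f$ solves \eqref{pert}, and smoothness in time follows from the equation. Summing \eqref{terms} over $j\ge2$ with $p=1$ gives \eqref{approx}. The case $j=1$, $t=0$ gives the bound on the data. \qed

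\section{Breakdown of the hydrostatic limit}\label{sec:limit}

We prove Theorem~\ref{thm:limit}. Let $\Lambda$ and $\mathcal J$ be as in Lemma~\ref{lem:adm}(ii), and let $\eps_0=\min(|\mathcal J|,1/2)$. For $\eps\le\eps_0$, choose an integer $N$ with $\kappa=\eps N\in\mathcal J$. Then $N$ is comparable to $1/\eps$. We apply Proposition~\ref{prop:main} with $\gamma=\sigma(\kappa)$, so that all constants are independent of $\eps$.

Let $\eta\in(0,\theta]$ and $\nu\in(0,1)$ be small constants, to be chosen. Define $a$, $T$ and $T_\eps$ by
\[
a=\eta\,\nu\,\eps^{p+k+1},\qquad a\e^{\gamma T}=\eta,\qquad T_\eps=T/N .
\]
Since $\gamma\ge2/\Lambda$, we have $T_\eps=O(\eps|\log\eps|)$. By \eqref{scaling} and the observation preceding it,
\[
(\varrho_\eps,u_\eps,v_\eps)(t,x,z)=\big(\rho_s+f^\varrho,\ U_s+\partial_z\varphi[f],\ -N\partial_x\varphi[f]\big)(Nt,Nx,z)
\]
is a smooth solution of \eqref{EB} on $[0,T_\eps]$. Its initial distance to $(\rho_s,U_s,0)$ in $H^p(\mathcal D)$ is at most $C_pN^{p+1}a$. This is at most $\eps^k$ if $\nu$ is small enough, depending on $p$.

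The substitution $x\mapsto Nx$ preserves the $L^2(\mathcal D)$ norm. Also, $\|\Re(\e^{ix}w(z))\|_{L^2(\mathcal D)}=\sqrt\pi\,\|w\|_{L^2(I)}$ and $|a\e^{-icT}|=\eta$. Hence \eqref{f1}, \eqref{lower} and \eqref{approx} give
\[
\min\big(\|\varrho_\eps(T_\eps)-\rho_s\|_{L^2(\mathcal D)},\ \|u_\eps(T_\eps)-U_s\|_{L^2(\mathcal D)}\big)\ge\frac\eta C-C\eta^2 .
\]
For small $\eta$, the right side is a positive number $m$ independent of $\eps$, $p$ and $k$. \qed

\begin{Rem}
The same solutions give the Lyapunov instability of $(\mathrm{EB}_1)$ in long channels, also proved in \cite[Section 3]{BCZE}. If the period is $2\pi\lambda$ with $\lambda\ge1/|\mathcal J|$, choose $N$ with $\kappa=N/\lambda\in\mathcal J$, evaluate the solution of $(\mathrm V_\kappa)$ at $(\kappa t,\kappa x,z)$, and let $a\to0$.
\end{Rem}

\section{Ill-posedness of the hydrostatic system}\label{sec:ill}

We prove Theorem~\ref{thm:ill}. The $H^{1+p'}(O_\delta)$ norm dominates the $H^1(O_\delta)$ norm, so it suffices to treat $p'=0$. Increasing $k$ shrinks $O_\delta$, so we may assume $k\ge1$. In this section constants may depend on $p,k,\alpha,z_0$, and $\delta$ is small in terms of them.

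\step{Step 1 - Choice of the parameters}
Write $\sigma=\sigma(0)$ and set
\[
q=(3k+2)p+\frac{2k}\alpha,\qquad\gamma=\sigma\Big(1+\frac1{4q}\Big).
\]
By Lemma~\ref{lem:adm}(i), Proposition~\ref{prop:main} applies to $(0,\gamma)$. We choose
\[
a=\delta^{q+k+1},\qquad T=\frac q\sigma|\log\delta|,\qquad N=\lceil\delta^{-3k-2}\rceil,\qquad T_\delta=\frac TN ,
\]
so that $T_\delta=O(\delta|\log\delta|)$ and
\begin{equation}\label{amp}
a\e^{\sigma T}=\delta^{k+1},\qquad a\e^{\gamma T}=\delta^{k+3/4}\le\theta .
\end{equation}
Let $F_\delta(t,x,z)=f(Nt,Nx,z)$. By \eqref{scaling}, $(\rho_s,U_s')+F_\delta$ solves $(\mathrm V_0)$ on $[0,T_\delta]$. Initially,
\begin{equation}\label{data}
0<\|F_\delta(0)\|_{H^p(\mathcal D)}\le CaN^p\le C\delta^{2k/\alpha}\le\delta .
\end{equation}

\step{Step 2 - Growth on $O_\delta$}
The function $\psi$ is a nonzero solution of the second-order equation \eqref{TG}, so $\psi(z_0)$ and $\psi'(z_0)$ do not both vanish. Since $|g^\varrho|\ge|\psi|/C$, it follows that
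\[
\|g^\varrho\|_{L^2(B(z_0,\delta^k))}\ge\delta^{3k/2}/C .
\]
The interval $B(x_0,\delta^k)$ contains disjoint full periods of $\e^{iNx}$ of total length at least $\delta^k$. Let $t\in[T_\delta-1/N,T_\delta]$. By \eqref{f1}, \eqref{approx} and \eqref{amp}, the function $N^{-1}\partial_xF_\delta^\varrho(t)$ equals $\Re(ia\e^{iN(x-ct)}g^\varrho)$ up to a uniform error $C\delta^{2k+3/2}$, and $|a\e^{-iNct}|\ge\e^{-\sigma}\delta^{k+1}$. The area of $O_\delta$ is $4\delta^{2k}$. Therefore
\begin{align*}
\|\partial_xF_\delta^\varrho(t)\|_{L^2(O_\delta)}&\ge N\Big(\frac1C\,\delta^{k+1}\,\delta^{k/2}\,\delta^{3k/2}-C\delta^{2k+3/2}\,\delta^k\Big)\\
&=N\delta^{3k+1}\Big(\frac1C-C\delta^{1/2}\Big)\ge\frac1{2C\delta}.
\end{align*}
Taking $t=T_\delta$ shows that $\|F_\delta(T_\delta)\|_{H^1(O_\delta)}\to\infty$, which gives the last assertion of the theorem. Integrating over the time interval of length $1/N$ and using \eqref{data}, we find
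\[
\frac{\|F_\delta\|_{L^2([0,T_\delta];H^1(O_\delta))}}{\|F_\delta(0)\|^\alpha_{H^p(\mathcal D)}}\ge\frac{N^{-1/2}\delta^{-1}}{C\delta^{2k}}\ge\frac{\delta^{-k/2}}{C'}\longrightarrow+\infty\qquad\text{as }\delta\to0 .
\]
This completes the proof. \qed

\appendix

\section{An unstable shear flow at constant density}\label{app}

The long-wave instability of the hyperbolic tangent profile is classical, see \cite{CM,Renardy}. For an odd profile it follows from the intermediate value theorem.

\begin{Lem}\label{lem:tanh}
Let $J=0$ in \eqref{profile}. If $\beta$ is large enough, then $A_0$ has an eigenvalue $c=iy$ with $1/2<y<2$.
\end{Lem}

\begin{proof}
For $c=iy$ with $y>0$, the nonzero function
\[
\psi(z)=(U_s(z)-c)\int_{-1}^z\frac{\dd\zeta}{(U_s(\zeta)-c)^2}
\]
satisfies $(U_s-c)\psi''=U_s''\psi$ and $\psi(-1)=0$. If also $\psi(1)=0$, then $(0,\psi'')$ is an eigenvector of $A_0$ with eigenvalue $c$. Since $U_s$ is odd, the condition $\psi(1)=0$ is the vanishing of
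\[
\int_{-1}^1\frac{\dd z}{(U_s-iy)^2}=\int_{-1}^1\frac{U_s^2-y^2}{(U_s^2+y^2)^2}\dd z .
\]
This quantity is real and continuous in $y>0$. As $\beta\to\infty$, it tends to $2(1-y^2)/(1+y^2)^2$ by dominated convergence. For large $\beta$ it is therefore positive at $y=1/2$ and negative at $y=2$, so it vanishes in between.
\end{proof}

\end{document}
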